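\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Res}{Res}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tS}{\widetilde{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\title[A Short Proof of Manin's Conjecture]{A Short Proof of Manin's Conjecture for a Singular Sextic Del Pezzo Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45; 14G05, 14G10}

\begin{document}

\begin{abstract}
Loughran established Manin's conjecture, with error term $O(B^{7/8+\varepsilon})$, for the split sextic del Pezzo surface of type $\mathbf{A}_2$. We give a short proof of this theorem and of his description of the height zeta function. The zeta function is summed directly over a pencil of conics, and no universal torsor is needed.
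\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the rational points of the surface $S\subset\mathbb{P}^6$ with equations
\begin{align}
 x_3^2+x_0x_5+x_1x_6 &= x_2x_3-x_0x_6 = x_1x_2+x_0x_3+x_0x_4=0,\nonumber\\
 x_3x_5+x_4x_5+x_6^2 &= x_2x_5-x_4x_6 = x_1x_5-x_3x_6=0,\label{equations}\\
 x_4^2+x_0x_5+x_2x_6 &= x_3x_4-x_0x_5 = x_1x_4-x_0x_6=0.\nonumber
\end{align}
It is an anticanonically embedded del Pezzo surface of degree six with one $\mathbf{A}_2$ singularity, and its minimal desingularisation $\tS$ has Picard rank four. Let $U$ be the complement in $S$ of the lines
$$x_1=x_3=x_4=x_5=x_6=0\qquad\text{and}\qquad x_2=x_3=x_4=x_5=x_6=0.$$
For a point $\mathbf{x}$ with coprime integer coordinates put $H(\mathbf{x})=\max_i|x_i|$, and set
$$N_{U,H}(B)=\#\{\mathbf{x}\in U(\mathbb{Q}):H(\mathbf{x})\leq B\}.$$
According to Manin's conjecture \cite{FMT89}, this should be asymptotic to a constant multiple of $B(\log B)^3$. Our purpose is to give a simple proof of the following strong form of the conjecture, due to Loughran \cite[Thm.~1.1]{Lou10}.

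\begin{thm}\label{thm:asym}
There is a monic real polynomial $P$ of degree three such that, for all $\varepsilon>0$ and $B\geq2$,
$$N_{U,H}(B)=c_{\tS,H}\,BP(\log B)+O_\varepsilon(B^{7/8+\varepsilon}).$$
Here
$$c_{\tS,H}=\frac{\tau_\infty}{432}\prod_p\tau_p,\qquad
\tau_p=\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big),$$
and $\tau_\infty$ is six times the volume of the set of $(u,v,w)\in\mathbb{R}^3$ with
\begin{equation}\label{region}
0<|w(uw+v^2)|,\,|uvw|,\,|uvw+v^3|,\,|u^2w|,\,|u^2w+uv^2|,\,u^3,\,u^2v\leq1.
\end{equation}
\end{thm}

This is the constant predicted by Peyre \cite{Pey95}, as is checked in \cite[Sec.~2.2]{Lou10}. We also recover Loughran's second theorem \cite[Thm.~1.2]{Lou10}, on the height zeta function. Write
$$Z(s)=\sum_{\mathbf{x}\in U(\mathbb{Q})}H(\mathbf{x})^{-s},\qquad
E_1(s)=\zeta(4s-3)\zeta(3s-2)^2\zeta(2s-1).$$

\begin{thm}\label{thm:HZF}
For $\re(s)>1$ we have
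$$Z(s)=\frac{E_1(s)G_1(s)}{\zeta(6s-4)}+\frac{\kappa}{s-1}+G_2(s),$$
where $\kappa$ is real, $G_1$ is holomorphic and bounded on $\re(s)>5/6$, and $G_2$ is holomorphic on $\re(s)>3/4$. For each $\varepsilon>0$ we have $G_2(s)\ll_\varepsilon1+|\im(s)|$ on $\re(s)\geq3/4+\varepsilon$. Consequently $(s-1)^4Z(s)$ extends holomorphically to $\re(s)>5/6$.
\end{thm}

In \cite{Lou10} the constant $\kappa$ is written as $12/\pi^2+2\lambda$, and $1/\zeta(6s-4)$ is replaced by
$$E_2(s)=\frac1{\zeta(6s-4)}\cdot
\frac{\zeta(7s-4)^4\zeta(8s-5)^2}{\zeta(4s-2)^3\zeta(5s-3)^2\zeta(10s-6)}.$$
On $\re(s)>5/6$ every argument in the second fraction has real part above $7/6$. That fraction and its reciprocal are therefore holomorphic and bounded, and the two statements are equivalent. A formula for $\kappa$ is given in \eqref{kappa}.

Two methods have been applied to $S$ before. It is an equivariant compactification of $\mathbb{G}_a^2$, and for such varieties Chambert-Loir and Tschinkel \cite{CT02} use adelic Poisson summation to obtain an asymptotic formula with an unspecified power saving. Loughran reaches the exponent $7/8$ by lifting the problem to a universal torsor in $\mathbb{A}^7$. He sums over the torsor variables in turn under the height conditions, isolates a secondary term of order $B$ by a separate argument, and is left with a Dirichlet series in four summation variables.

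We work with $Z(s)$ from the outset. A point of $U(\mathbb{Q})$ is a pair of fractions $(x,y)$, and its height is given by a formula involving a single greatest common divisor. The sum over $x$, which runs along a conic, and the sum over the numerator of $y$ are then Riemann sums over the whole real line. We replace each by an integral, with an error at most the total variation of the summand. What remains is the Euler product of a multiplicative function of one variable. The errors continue to $\re(s)>3/4$ with essentially linear growth, which is enough for the exponent $7/8$. Thus there is no torsor and no region cut out by height conditions. Neither the secondary term nor the points with a vanishing coordinate need separate treatment.

The only non-elementary inputs to Theorem~\ref{thm:asym} are the convexity bound and the fourth moment estimate for $\zeta(s)$, and its proof ends in Section~\ref{subsec:asym}. The growth bound for $G_2$ in Theorem~\ref{thm:HZF} takes one more lemma, proved in Section~\ref{subsec:growth}.

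No result of \cite{Lou10} or \cite{CT02} is assumed, but several ideas are borrowed. The chart on $U$, the substitution in the real density and the use of the fourth moment near $\re(s)=7/8$ come from \cite{Lou10}. Our variables $a,q,m,d$ are $\alpha_1,\eta_1\eta_3\eta_4,\eta_3\alpha_2,\eta_2$ in the torsor coordinates used there. Counting along a pencil of rational curves is a standard strategy; see \cite{Lou12} for conics and \cite{BBS16} for lines on another compactification of $\mathbb{G}_a^2$. The derivative bound in Lemma~\ref{lem:real} is an explicit instance of the use of invariant vector fields in \cite[Sec.~2]{CT02}. The smoothing in Section~\ref{subsec:asym} is a form of Landau's finite differencing, which is combined with mean value estimates in general by Alberts \cite{Alb25}.

\textbf{Notation}: We write $s=\sigma+it$. We fix an arbitrary $\varepsilon\in(0,1/100)$, on which implied constants may depend, and put
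$$\sigma_0=3/4+\varepsilon,\qquad \HH=\{s\in\mathbb{C}:\sigma\geq\sigma_0\}.$$
The functions $\mu,\phi,\omega$ have their usual arithmetic meanings, and the divisor bound is used freely. The total variation of $g:\mathbb{R}\to\mathbb{C}$ is denoted by $\Var g$.

\section{Preliminary Steps}

\subsection{A Formula for the Height}

If $x_5=0$, then \eqref{equations} forces $x_6=0$, then $x_3=x_4=0$, and then $x_1x_2=0$. So $U$ is the locus $x_5\neq0$. Solving \eqref{equations} with $x_5=1$, $x_3=x$ and $x_6=y$ identifies $U$ with the affine plane through
$$\vv(x,y)=(xz,\ xy,\ yz,\ x,\ z,\ 1,\ y),\qquad z=-x-y^2.$$
Let $h(x,y)$ be the maximum norm of $\vv(x,y)$. Note that $h\geq1$ and that $h$ is even in $y$.

\begin{lem}\label{lem:height}
Each $(x,y)\in\mathbb{Q}^2$ can be written uniquely as
$$y=\frac aq,\qquad x=\frac m{q^2d},$$
with integers satisfying $q,d\geq1$ and $\gcd(a,q)=\gcd(m,d)=1$. The corresponding point of $U$ has height
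$$H(x,y)=\frac{q^4d^2\,h(x,y)}{\gcd(m(m+a^2d),q)}.$$
\end{lem}
\begin{proof}
For the first claim, write $y$ and then $q^2x$ in lowest terms. Put $n=m+a^2d$. The first coordinate of $q^4d^2\vv(x,y)$ is $-mn$, and the other six are $qd$ times
$$am,\quad -an,\quad qm,\quad -qn,\quad q^3d,\quad aq^2d.$$
As $\gcd(a,q)=1$, these six integers have greatest common divisor
$$\gcd(m,n,q^2d)=\gcd(m,a^2d,q^2d)=\gcd(m,d)=1.$$
The seven coordinates therefore have greatest common divisor $\gcd(mn,qd)$. This equals $\gcd(mn,q)$, because $mn$ is coprime to $d$.
\end{proof}

\subsection{The Real Density}

Define
$$f_s(y)=\int_{\mathbb{R}}h(x,y)^{-s}\dd x,\qquad J(s)=\int_{\mathbb{R}}f_s(y)\dd y.$$
Since $h\geq\max(1,|x(x+y^2)|)$, the first integral is holomorphic on $\sigma>1/2$ for every $y$.

\begin{lem}\label{lem:real}
The double integral $J(s)$ converges absolutely and is holomorphic on $\sigma>3/4$. It is bounded on $\HH$, and $J(1)=\tau_\infty$. For $s\in\HH$ we have
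$$\Var h(\cdot,y)^{-s}\leq3|s|f_\sigma(y),\qquad \Var f_s\leq3|s|J(\sigma).$$
\end{lem}
\begin{proof}
Use the coordinates $(\xi,y)$ in which $x=\xi-y^2/2$ and $z=-\xi-y^2/2$. Then $h\geq|xz|=|\xi^2-y^4/4|$. The set $|\xi^2-y^4/4|\leq1$ has finite area, since its slice at $y$ has length $O(\min(1,y^{-2}))$. By scaling, the set $h\leq T$ has area $O(T^{3/4})$. As $h\geq1$, summing over dyadic ranges of $h$ gives convergence and holomorphy for $\sigma>3/4$, and $|J(s)|\leq J(\sigma_0)$ on $\HH$.

In the same coordinates,
\begin{align*}
\partial_\xi\vv&=(z-x,\ y,\ -y,\ 1,\ -1,\ 0,\ 0),\\
\partial_y\vv&=(-xy-yz,\ 2x+z,\ x+2z,\ -y,\ -y,\ 0,\ 1).
\end{align*}
Both vectors have maximum norm at most $3h$. Hence, along any line parallel to an axis, the locally Lipschitz function $h^{-s}$ has derivative of modulus at most $3|s|h^{-\sigma}$ almost everywhere. The $\xi$-direction gives the first variation bound. The $y$-direction gives
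$$|f_s(y_2)-f_s(y_1)|\leq3|s|\int_{y_1}^{y_2}f_\sigma(y)\dd y\qquad(y_1<y_2),$$
and so the second.

Finally, substitute $w=ux$ and $v=uy$ in \eqref{region}. The Jacobian is $u^2$, and up to a null set the region becomes $y>0$, $0<u^3\leq1/h(x,y)$. Integrating over $u$ gives $\tau_\infty=2\iint_{y>0}h^{-1}\dd x\dd y=J(1)$.
\end{proof}

The variation bounds will be used through the following standard inequality. If $g$ is integrable and of bounded variation, then for $\alpha\in\mathbb{R}$ and $Q>0$,
\begin{equation}\label{riemann}
\Big|\sum_{n\in\mathbb{Z}}g\Big(\alpha+\frac nQ\Big)-Q\int_{\mathbb{R}}g(x)\dd x\Big|\leq\Var g,
\end{equation}
and the sum converges absolutely. Indeed, each term differs from the mean of $g$ on the following interval of length $1/Q$ by at most the variation on that interval.

\section{The Proof}

\subsection{Sum over $x$}

We first compute the zeta function of the conic $y=a/q$. Define a multiplicative function of $q$ by
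$$c_s(q)=q^{2-4s}\sum_{\ell\mid q}\ell^{s-1}\prod_{p\mid\ell}\gamma_p,
\qquad\text{where}\quad\gamma_p=\frac{2(1-p^{1-2s})}{1+p^{-s}}.$$
On $\HH$ the numbers $\gamma_p$ are uniformly bounded, so that
\begin{equation}\label{cbound}
c_s(q)\ll q^\varepsilon(q^{2-4\sigma}+q^{1-3\sigma})\ll q^{-1-3\varepsilon}.
\end{equation}

\begin{lem}\label{lem:conic}
Let $q\geq1$ and $\gcd(a,q)=1$. For $\sigma>1$ we have
$$\sum_{x\in\mathbb{Q}}H(x,a/q)^{-s}
=\frac{\zeta(2s-1)}{\zeta(2s)}\,c_s(q)f_s(a/q)+r_{a,q}(s),$$
where $r_{a,q}$ is holomorphic on $\sigma>3/4$ and $r_{a,q}(s)\ll|s|q^{-9/4}f_{\sigma_0}(a/q)$ on $\HH$.
\end{lem}
\begin{proof}
Put $g(x)=h(x,a/q)^{-s}$. By Lemma~\ref{lem:height}, the sum is $q^{-4s}\sum_{d\geq1}d^{-2s}\Sigma_d$, where
$$\Sigma_d=\sum_{\gcd(m,d)=1}\gcd(m(m+a^2d),q)^s\,g\Big(\frac m{q^2d}\Big).$$
Each $\Sigma_d$ is holomorphic on $\sigma>1/2$. We expand the greatest common divisor using
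$$n^s=\sum_{\ell\mid n}\phi_s(\ell),\qquad\phi_s(\ell)=\ell^s\prod_{p\mid\ell}(1-p^{-s}).$$
Only $\ell$ coprime to $d$ occur, since $m(m+a^2d)$ is coprime to $d$. Detecting $\gcd(m,d)=1$ with the M\"obius function, we get
$$\Sigma_d=\sum_{\substack{\ell\mid q\\ \gcd(\ell,d)=1}}\phi_s(\ell)\sum_{k\mid d}\mu(k)
\sum_{\substack{m\in\mathbb{Z},\ k\mid m\\ \ell\mid m(m+a^2d)}}g\Big(\frac m{q^2d}\Big).$$
As $a^2d$ is a unit modulo $\ell$, the polynomial $m(m+a^2d)$ has exactly two roots modulo each prime power dividing $\ell$. The inner sum thus runs over $2^{\omega(\ell)}$ classes modulo $k\ell$. Apply \eqref{riemann} to each class with $Q=q^2d/(k\ell)$. By Lemma~\ref{lem:real}, for $s\in\HH$ this gives
$$\Sigma_d=q^2\phi(d)f_s(a/q)\sum_{\substack{\ell\mid q\\ \gcd(\ell,d)=1}}\frac{2^{\omega(\ell)}\phi_s(\ell)}{\ell}
+O\big(|s|q^\sigma(qd)^\varepsilon f_{\sigma_0}(a/q)\big).$$
The error term is holomorphic, being a difference of holomorphic functions. Multiplied by $q^{-4s}d^{-2s}$, it is summable over $d$ locally uniformly on $\HH$, and the sum $r_{a,q}(s)$ has the stated properties. In the main term we sum over $d$ first, using
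$$\sum_{\gcd(d,\ell)=1}\frac{\phi(d)}{d^{2s}}
=\frac{\zeta(2s-1)}{\zeta(2s)}\prod_{p\mid\ell}\frac{1-p^{1-2s}}{1-p^{-2s}}\qquad(\sigma>1).$$
Since $2(1-p^{-s})(1-p^{1-2s})/(1-p^{-2s})=\gamma_p$, the lemma follows.
\end{proof}

\subsection{Sum over $y$}

For $k\geq1$ put
$$\Delta_s(k)=\sum_{a\in\mathbb{Z}}f_s(a/k)-kJ(s).$$
By \eqref{riemann} and Lemma~\ref{lem:real} we have $\Delta_s(k)\ll|s|$ on $\HH$. In particular
\begin{equation}\label{majorant}
\sum_{a\in\mathbb{Z}}f_{\sigma_0}(a/k)\ll k.
\end{equation}
As $|f_s|\leq f_{\sigma_0}$ on $\HH$ and $\varepsilon$ is arbitrary, $\Delta_s(k)$ is holomorphic on $\sigma>3/4$.

\begin{lem}\label{lem:split}
For $\sigma>1$ the series $Z(s)$ converges absolutely and equals $M(s)+R(s)$, where
$$M(s)=J(s)\frac{\zeta(2s-1)}{\zeta(2s)}\sum_{q\geq1}\phi(q)c_s(q),\qquad
R(s)=\zeta(2s-1)R_1(s)+R_2(s).$$
The functions $R_1$ and $R_2$ are holomorphic on $\sigma>3/4$ and are $O(|s|)$ on $\HH$.
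\end{lem}
\begin{proof}
M\"obius inversion gives
$$\sum_{\gcd(a,q)=1}f_s(a/q)=\phi(q)J(s)+\sum_{k\mid q}\mu(q/k)\Delta_s(k).$$
Summing Lemma~\ref{lem:conic} over $a$ and $q$ therefore yields the formula, with
\begin{equation}\label{R12}
R_1(s)=\frac1{\zeta(2s)}\sum_{q\geq1}c_s(q)\sum_{k\mid q}\mu(q/k)\Delta_s(k),\qquad
R_2(s)=\sum_{a,q}r_{a,q}(s).
\end{equation}
By \eqref{cbound} and \eqref{majorant}, these series are dominated on $\HH$ by constant multiples of $|s|\sum_qq^{-1-2\varepsilon}$ and $|s|\sum_qq^{-5/4}$ respectively. The series in $M(s)$ converges absolutely for $\sigma>1$, by the first bound in \eqref{cbound} with $\varepsilon$ small. For real $s>1$ the terms of $Z(s)$ are positive, so the calculation also proves that $Z(s)$ converges absolutely for $\sigma>1$.
\end{proof}

\subsection{The Euler Product}

\begin{lem}\label{lem:euler}
We have $M(s)=E_1(s)G_1(s)/\zeta(6s-4)$, where $G_1$ is holomorphic and bounded on $\sigma>5/6$ and $G_1(1)/\zeta(2)=\tau_\infty\prod_p\tau_p$.
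\end{lem}
\begin{proof}
Put $A=p^{3-4s}$ and $C=p^{2-3s}$. For $\sigma>1$, the Euler factor of $\sum_q\phi(q)c_s(q)$ at $p$ is
\begin{align*}
L_p&=1+\Big(1-\frac1p\Big)\sum_{k\geq1}\Big(A^k+\gamma_p\sum_{j=1}^kA^{k-j}C^j\Big)\\
&=\frac1{1-A}\Big(1-\frac Ap+\Big(1-\frac1p\Big)\frac{\gamma_pC}{1-C}\Big).
\end{align*}
The Euler factor of $\zeta(4s-3)\zeta(3s-2)^2/\zeta(6s-4)$ is $(1+C)/((1-A)(1-C))$. Dividing, we obtain the formula with $G_1(s)=J(s)\prod_pD_p(s)$, where
$$D_p(s)=\frac{1-p^{-2s}}{1+C}\Big[\Big(1-\frac Ap\Big)(1-C)+\Big(1-\frac1p\Big)\gamma_pC\Big].$$
For $\sigma\geq5/6$ we have $|A/p|\leq p^{-4/3}$, $|C|\leq p^{-1/2}$ and $\gamma_p=2+O(p^{-2/3})$. The square bracket is then $1+C+O(p^{-7/6})$, so $D_p(s)=1+O(p^{-7/6})$. Hence $G_1$ is holomorphic and bounded on $\sigma>5/6$.

At $s=1$ we have $A=C=1/p$ and $\gamma_p=2(1-C)/(1+C)$. The bracket is then $(1-C)^2(1+4C+C^2)/(1+C)$, so that $(1-p^{-2})D_p(1)=\tau_p$. Since $J(1)=\tau_\infty$, the last claim follows.
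\end{proof}

Thus $Z(s)$ continues to $\sigma>5/6$ with a single pole, at $s=1$. As $E_1(s)\sim\frac1{72}(s-1)^{-4}$ and $R$ has at most a simple pole there,
\begin{equation}\label{residue}
\Res_{s=1}\frac{Z(s)B^s}{s}=\frac{\tau_\infty\prod_p\tau_p}{72\cdot3!}\,BP(\log B)=c_{\tS,H}\,BP(\log B)
\end{equation}
for a monic cubic $P$. Its coefficients are real, because $Z(s)$ is real for $s>1$.

\subsection{The Asymptotic Formula}\label{subsec:asym}

We now prove Theorem~\ref{thm:asym}. We use two classical facts, namely a weak form of the convexity bound \cite[Sec.~5.1]{Tit86} and the fourth moment estimate \cite[Thm.~7.5]{Tit86}:
\begin{align}
\zeta(\sigma+it)&\ll|t|^{1/3}&&(\sigma\geq1/2,\ |t|\geq1),\label{convex}\\
\int_{-T}^T|\zeta(\sigma+it)|^4\dd t&\ll_\sigma T&&(1/2<\sigma<1,\ T\geq1).\label{fourth}
\end{align}
Put $\sigma_1=7/8+\varepsilon$. For $\sigma\geq\sigma_1$ we have $M(s)\ll|E_1(s)|$, and on the line $\sigma=\sigma_1$ each of the four zeta factors of $E_1$ falls under \eqref{fourth}. On the line $\sigma=\sigma_0$ we have $R(s)/s\ll1+|\zeta(2s-1)|$, and \eqref{fourth} applies again. By H\"older's inequality, for $T\geq1$,
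\begin{equation}\label{means}
\int_{-T}^T|M(\sigma_1+it)|\dd t\ll T,\qquad
\int_{-T}^T\frac{|R(\sigma_0+it)|}{|\sigma_0+it|}\dd t\ll T.
\end{equation}

Let $\eta=\pm B^{-1/8}$ and define
$$N_\eta(B)=\int_0^1\!\!\int_0^1N_{U,H}\big(B\ee^{\eta(u+v)}\big)\dd u\dd v.$$
By monotonicity, $N_{U,H}(B)$ lies between the two values of $N_\eta(B)$. It therefore suffices to prove the asymptotic formula for each of them.

We have $N_\eta(B)=\sum_{\mathbf{x}\in U(\mathbb{Q})}W(H(\mathbf{x})/B)$, where $W(r)$ is the area of the set of $(u,v)\in[0,1]^2$ with $r\leq\ee^{\eta(u+v)}$. The function $W$ is continuous and has Mellin transform $K(s)/s$, where
\begin{equation}\label{kernel}
K(s)=\Big(\frac{\ee^{\eta s}-1}{\eta s}\Big)^2\ll\min(1,|\eta s|^{-2})\qquad(0<\sigma\leq2).
\end{equation}
Mellin inversion gives
$$N_\eta(B)=\frac1{2\pi i}\int_{\sigma=2}\big(M(s)+R(s)\big)K(s)B^s\,\frac{\mathrm{d}s}s.$$
Move the integral of the first term to $\sigma=\sigma_1$, and that of the second to $\sigma=\sigma_0$. This is allowed, since by \eqref{convex} both $M$ and $R$ are $O(|t|^{4/3})$ for $|t|\geq1$ in the strips crossed, whereas $K(s)/s\ll_\eta|t|^{-3}$. By \eqref{means} and \eqref{kernel}, the two new integrals are together
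$$\ll\sum_{T=1,2,4,\ldots}\big(B^{\sigma_1}+B^{\sigma_0}T\big)\min(1,|\eta T|^{-2})
\ll B^{\sigma_1}\log B+\frac{B^{\sigma_0}}{|\eta|}\ll B^{7/8+2\varepsilon}.$$
The only pole crossed is $s=1$, and the two residues add up to that of $Z(s)K(s)B^s/s$. On the circle $|s-1|=\varepsilon$ we have $K(s)=1+O(|\eta|)$. Hence this residue differs from \eqref{residue} by $O(|\eta|B^{1+\varepsilon})=O(B^{7/8+\varepsilon})$. As $\varepsilon$ is arbitrary, Theorem~\ref{thm:asym} is proved.\qed

\subsection{The Height Zeta Function}\label{subsec:growth}

Put $\kappa=R_1(1)/2$ and $G_2(s)=R(s)-\kappa/(s-1)$. Explicitly,
\begin{equation}\label{kappa}
\kappa=\frac3{\pi^2}\sum_{q\geq1}c_1(q)\Big(\sum_{\gcd(a,q)=1}f_1(a/q)-\phi(q)\tau_\infty\Big)\in\mathbb{R}.
\end{equation}
Lemmas~\ref{lem:split} and~\ref{lem:euler} then give every assertion of Theorem~\ref{thm:HZF} except the bound for $G_2$. For that we must save enough in $R_1$ to absorb the factor $\zeta(2s-1)$.

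\begin{lem}\label{lem:vdC}
For $k\geq1$ and $s\in\HH$ we have $\Delta_s(k)\ll k^\varepsilon(1+|t|)^{2/3}$.
\end{lem}
\begin{proof}
We recall two estimates of van der Corput for the sum of $\ee^{2\pi iF(n)}$ over $X<n\leq Y$, where $F$ is real and smooth \cite[Lemma~4.8 and Thm.~5.9]{Tit86}. If $F'$ is monotonic and $|F'|\leq1/2$, the sum is $\int_X^Y\ee^{2\pi iF(u)}\dd u+O(1)$. If $0<\Lambda\leq|F''|\leq4\Lambda$ and $Y\geq X+1$, it is $O((Y-X)\Lambda^{1/2}+\Lambda^{-1/2})$. They imply that
\begin{equation}\label{vdC}
\sum_{1<n\leq Y}n^{i\theta}-\int_1^Yu^{i\theta}\dd u\ll(1+|\theta|)^{2/3}\qquad(\theta\in\mathbb{R},\ Y\geq1).
\end{equation}
Indeed, the part of the range above $|\theta|$ contributes $O(1)$ by the first estimate. Below $|\theta|$ the integral is $O(1)$, and each dyadic block of the sum is $O(|\theta|^{1/2})$ by the second.

The function $f_s$ is even, and $|f_s|\leq f_{\sigma_0}\ll1$ since $f_{\sigma_0}$ has bounded variation. For $y>0$, the substitution $x=ry^2$ gives $f_s(y)=\int_{\mathbb{R}}g_r(y)\dd r$, where $g_r(y)=y^2h(ry^2,y)^{-s}$. By absolute convergence,
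$$\Delta_s(k)=2\int_{\mathbb{R}}\Big(\sum_{a>1}g_r(a/k)-\int_1^\infty g_r(u/k)\dd u\Big)\dd r+O(1).$$
For fixed $r$, the coordinates of $\vv(ry^2,y)$ are monomials in $y$ of degree at most four. So the half-line $y>0$ splits into at most five intervals, on each of which $g_r(y)$ is a constant multiple of $y^{2-j\sigma}y^{-ijt}$ for some $0\leq j\leq4$. The factor $y^{2-j\sigma}$ is monotonic. Partial summation with \eqref{vdC} on each interval therefore gives
$$\Delta_s(k)\ll1+(1+|t|)^{2/3}\int_{\mathbb{R}}\sup_{y\geq1/k}|g_r(y)|\dd r.$$
For $|r|\leq2$ we use $h\geq\max(|xy|,|yz|)\geq y^3/2$, which gives $|g_r(y)|\leq y^2h^{-2/3}\ll1$. For $|r|>2$ we use $h\geq|xz|\geq r^2y^4/2$, which for $y\geq1/k$ gives
$$|g_r(y)|\leq y^2h^{-1/2-\varepsilon/4}\ll k^\varepsilon|r|^{-1-\varepsilon/2}.$$
The integral over $r$ is thus $O(k^\varepsilon)$.
\end{proof}

Inserting this lemma and \eqref{cbound} into \eqref{R12}, we find that $R_1(s)\ll(1+|t|)^{2/3}$ on $\HH$. With \eqref{convex} and $R_2(s)\ll|s|$, this gives $G_2(s)\ll|t|$ for $\sigma_0\leq\sigma\leq2$ and $|t|\geq1$. On the rest of this strip $G_2$ is bounded by compactness. For $\sigma\geq2$ it equals $Z(s)-M(s)-\kappa/(s-1)$, which is also bounded. This completes the proof of Theorem~\ref{thm:HZF}.\qed

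\begin{thebibliography}{FMT89}

\bibitem[Alb25]{Alb25}
B.~Alberts, \emph{An explicit Tauberian theorem taking averaged inputs with an application to counting abelian number fields}, preprint (2025), arXiv:2508.20814.

\bibitem[BBS16]{BBS16}
R.~de la Bret\`eche, T.~D.~Browning and P.~Salberger, \emph{Counting rational points on the Cayley ruled cubic}, Eur. J. Math. \textbf{2} (2016), 55--72; arXiv:1410.3855.

\bibitem[CT02]{CT02}
A.~Chambert-Loir and Yu.~Tschinkel, \emph{On the distribution of points of bounded height on equivariant compactifications of vector groups}, Invent. Math. \textbf{148} (2002), 421--452; arXiv:math/0005015.

\bibitem[FMT89]{FMT89}
J.~Franke, Yu.~I.~Manin and Yu.~Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989), 421--435.

\bibitem[Lou10]{Lou10}
D.~Loughran, \emph{Manin's conjecture for a singular sextic del Pezzo surface}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 675--701; arXiv:1009.2364.

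\bibitem[Lou12]{Lou12}
D.~Loughran, \emph{Manin's conjecture for a singular quartic del Pezzo surface}, J. Lond. Math. Soc. (2) \textbf{86} (2012), 558--584; arXiv:1109.6253.

\bibitem[Pey95]{Pey95}
E.~Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem[Tit86]{Tit86}
E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D.~R.~Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
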